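\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, enumerate, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Majority operations without means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every compact absolute retract carries both a mixer (a continuous majority operation) and a mean (a continuous, commutative and idempotent binary operation). L.V.~Kovalev asked whether a metric space with a Lipschitz mixer must have a Lipschitz mean. We show that it need not have even a continuous one. We construct a compact, contractible and equiconnected metric space which has a Lipschitz mixer, but has no continuous cyclic idempotent operation of any arity $n \geqslant 2$. In particular, this space is not a retract of any convex set, topological semilattice or topological median algebra.
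\end{abstract}

\section{Introduction}
The unit interval carries two familiar operations which select a centre. The median $\mu(x,y,z)$ of three numbers satisfies the \emph{majority} equations
\[
\mu(x,x,y) = \mu(x,y,x) = \mu(y,x,x) = x,
\]
while the average $m(x,y)$ of two numbers satisfies $m(x,y) = m(y,x)$ and $m(x,x) = x$. On a topological space, a continuous operation of the first kind is called a \emph{mixer} \cite{MV79}, and one of the second kind is called a \emph{mean} \cite{Aum44,Eck54}. Both kinds pass to products and to retracts, so every compact absolute retract has both.

A space with a mean need not have a mixer, as the dyadic solenoid shows. In the other direction, there are two settings in which a majority operation is known to produce symmetry. The first is that of finite algebras, where the following is a special case of a theorem of L.~Barto and M.~Kozik.

\begin{theorem}[\cite{BK12}] \label{thm-BK}
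If $\mu$ is a majority operation on a finite set $A$, then for every prime $p > |A|$ the algebra $(A,\mu)$ has a $p$-ary term operation which is invariant under cyclic permutations of its arguments.
\end{theorem}

The second is that of finite-dimensional continua, and is due to J.~van Mill and M.~van de Vel.

\begin{theorem}[\cite{MV79}] \label{thm-MV}
A metrizable continuum with a mixer is $n$-connected and locally $n$-connected for every $n$. Hence, if it is finite-dimensional, then it is an absolute retract.
\end{theorem}

In his study of the Lipschitz versions of these operations, L.V.~Kovalev observed that $\mu(x,y,c)$, for a fixed $c$, is a mean whenever the mixer $\mu$ is symmetric in its first two arguments. He asked about the general case.

\begin{question*}[{\cite[Question 6.2]{Kov22}}]
Does every metric space with a Lipschitz mixer also admit a Lipschitz mean?
\end{question*}

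The purpose of this paper is to answer this question in the negative. The obstruction we find is topological, and it applies in all arities at once: Theorem~\ref{thm-main} gives a compact equiconnected metric space which has a Lipschitz mixer, and on which no continuous idempotent operation of arity $n \geqslant 2$ is invariant under cyclic permutations. Thus the conclusion of Theorem~\ref{thm-BK} fails for compact spaces, even if all continuous operations are allowed in place of terms.

Our space is in particular not an absolute retract, so the dimension hypothesis in Theorem~\ref{thm-MV} cannot be dropped, a point raised in \cite{MV79}. The closest earlier example is R.~Cauty's metric linear space which is not an absolute retract \cite{Cau94}. It is not compact, and, like every retract of a convex set, it has means of all arities.

The proof has three parts. Section~\ref{sec-cyclic} shows that, in an equiconnected space with a cyclic operation of prime arity $p$, spheres of large dimension bound mod $p$ near any given compact set. Section~\ref{sec-tower} constructs a compact space $Y$ containing spheres of unbounded dimension, together with an obstruction to their bounding. Section~\ref{sec-main} embeds $Y$ in a compact equiconnected space in such a way that the obstruction persists on a neighbourhood of $Y$.

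Several ingredients are borrowed. Cutting and pasting step functions is the construction of S.~Hartman and J.~Mycielski \cite{HM58}. The use of slowly growing logarithmic measures of complexity to obtain a compact algebra comes from J.D.~Lawson \cite{Law70}. Towers of maps which lower dimension and have essential composites are familiar from J.L.~Taylor's example in shape theory \cite{Tay75}. Our covering lemma adapts G.W.~Whitehead's description of Lusternik--Schnirelmann category by fat wedges, and the counting in Section~\ref{sec-cyclic} is of the kind used in Smith theory.

\section{Preliminaries}
All maps are continuous, homology is singular, and \emph{finite complex} means finite CW complex. We will use the following standard facts.
\begin{enumerate}[(i)]
\item Finite complexes are absolute neighbourhood retracts. So if $Y$ is a compact subset of a metric space, then a map from $Y$ to a finite complex extends to a neighbourhood of $Y$. Moreover, two such extensions whose restrictions to $Y$ are homotopic are homotopic on some neighbourhood of $Y$.
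\item The pullback of a closed cofibration along a Hurewicz fibration is a closed cofibration \cite{Str68}.
\item The Pontryagin ring $H_*(\Omega S^3;\Z)$ is the polynomial ring $\Z[t]$ with $t$ of degree $2$, and the suspension of $\Omega S^3$ is homotopy equivalent to $\bigvee_{i \geqslant 1} S^{2i+1}$ \cite{Jam55}.
\end{enumerate}

\begin{definition}
A \emph{cyclic mean} of arity $n \geqslant 2$ on a space $X$ is a map $m: X^n \to X$ such that
\[
m(x,\dots,x) = x \quad \text{and} \quad m(x_1,x_2,\dots,x_n) = m(x_2,\dots,x_n,x_1).
\]
\end{definition}

A mean is a cyclic mean of arity $2$. If $m$ is a cyclic mean of arity $n$ and $p$ is a prime dividing $n$, then repeating the block $x_1,\dots,x_p$ inside $m$ gives a cyclic mean of arity $p$.

\begin{definition}[see \cite{Dug65}]
A space $X$ is \emph{equiconnected} if there is a map $\Lambda: X \times X \times [0,1] \to X$ with
\[
\Lambda(x,y,0) = x, \qquad \Lambda(x,y,1) = y, \qquad \Lambda(x,x,s) = x.
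\]
\end{definition}

A nonempty equiconnected space is contractible and locally contractible. The next lemma combines two elementary observations, for which no novelty is claimed.

\begin{lemma} \label{lem-mixer}
Let $X$ be a compact metrizable equiconnected space. Then $X$ has a mixer $\mu$, and for every $L > 1$ it has a compatible metric $d$ such that
\[
d(\mu(x,y,z),\mu(x',y',z')) \leqslant L\,\big(d(x,x') + d(y,y') + d(z,z')\big).
\]
\end{lemma}

\begin{proof}
Let $d_0$ be a compatible metric. Put $\mu(x,x,x) = x$, and otherwise
\[
\mu(x,y,z) = \Lambda\Big(x,\,y,\,\frac{d_0(x,z)}{d_0(x,z) + d_0(y,z)}\Big).
\]
The majority equations are immediate. The operation is continuous at $(a,a,a)$ because $\Lambda(x,y,s) \to a$ uniformly in $s$ as $x,y \to a$, and it is clearly continuous elsewhere.

A \emph{translation} is a map $X \to X$ obtained by fixing two arguments of $\mu$. For $n \geqslant 1$, let $d_n(x,y)$ be the maximum of $d_0(\tau x,\tau y)$ over all composites $\tau$ of $n$ translations. These composites are parametrized by a compact space, so $d_n$ is a continuous pseudometric, bounded by the diameter of $(X,d_0)$. Hence $d = \sum_{n \geqslant 0} L^{-n} d_n$ is a continuous metric with $d \geqslant d_0$, and so it is compatible. For a translation $\tau$ we have $d_n(\tau x,\tau y) \leqslant d_{n+1}(x,y)$, and therefore $d(\tau x,\tau y) \leqslant L\,d(x,y)$. Now change one argument of $\mu$ at a time.
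\end{proof}

\section{Cyclic means and spheres of large dimension} \label{sec-cyclic}
In this section we isolate the only consequence of a cyclic mean that will be needed.

\begin{proposition} \label{prop-cyclic}
Let $X$ be an equiconnected metric space with a cyclic mean $m$ of prime arity $p$. Let $Y \subseteq X$ be compact and let $U$ be an open set containing $Y$. Then there is an $n_0$ such that, for $n \geqslant n_0$, every map $h: S^n \to Y$ induces the zero homomorphism $H_n(S^n;\F_p) \to H_n(U;\F_p)$.
\end{proposition}

\begin{proof}
By compactness there is a $\delta > 0$ such that
\begin{equation} \label{eq-near}
\Lambda(y_1,m(y_1,\dots,y_p),s) \in U \quad \text{for all } s \in [0,1],
\end{equation}
whenever $y_1,\dots,y_p \in Y$ are pairwise at distance less than $\delta$. Let $\xi: Y \to \R^{n_0}$ record the distances to the points of a finite $\delta/3$-net in $Y$. If $|\xi(y) - \xi(y')| < \delta/3$, then $d(y,y') < \delta$.

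Let $n \geqslant n_0$, and regard $\R^{n_0}$ as a subspace of $\R^n$. Triangulate $S^n$ finely and place the images of the vertices in general position. This gives a piecewise linear map $\psi: S^n \to \R^n$ which is injective on each simplex and is at distance less than $\delta/6$ from $\xi h$. After subdividing, $\psi$ is a simplicial map onto a finite simplicial complex $W$ in $\R^n$. Put
\[
Z = \{(x_1,\dots,x_p) \in (S^n)^p \mid \psi(x_1) = \dots = \psi(x_p)\}.
\]
By \eqref{eq-near}, the two maps $Z \to U$ given by
\[
\alpha(x) = h(x_1) \quad \text{and} \quad \alpha'(x) = m(h(x_1),\dots,h(x_p))
\]
are homotopic.

Order the vertices of $W$, so that its simplices become singular simplices. For a simplex $\tau$ of $W$, let $E_\tau$ be the set of simplices of $S^n$ lying over $\tau$, each parametrized so that its composite with $\psi$ is $\tau$. The fundamental cycle of $S^n$ mod $p$ is
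\[
z = \sum_{\dim \tau = n} z_\tau, \qquad z_\tau = \sum_{\sigma \in E_\tau} \epsilon_\sigma \sigma, \qquad \epsilon_\sigma = \pm 1.
\]
An element of $(E_\tau)^p$ is a singular simplex of $Z$. So we may form the $n$-chain
\[
c = \sum_{\dim \tau = n} z_\tau^{\otimes p} = \sum_{\dim \tau = n} \ \sum_{\sigma_1,\dots,\sigma_p \in E_\tau} \epsilon_{\sigma_1} \cdots \epsilon_{\sigma_p}\,(\sigma_1,\dots,\sigma_p)
\]
in $Z$, with coefficients in $\F_p$.

We claim that $c$ is a cycle. Since $W$ lies in $\R^n$, an $(n-1)$-simplex $\eta$ of $W$ is a face of at most two $n$-simplices. Their contributions to the part of $\partial z$ over $\eta$ sum to zero, so they are $a$ and $-a$ for some $a \in \F_p[E_\eta]$, with $a = 0$ if there is only one. In $\F_p$ we have $(-1)^p = -1$. Hence the part of $\partial c$ over $\eta$ is $a^{\otimes p} + (-a)^{\otimes p} = 0$.

A finite complex in $\R^n$ has no nonzero $n$-cycles, so $\psi_\# z = 0$. That is, $\sum_{\sigma \in E_\tau} \epsilon_\sigma = 0$ for each $\tau$. Therefore
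\[
\alpha_\# c = \sum_\tau \Big(\sum_{\sigma \in E_\tau} \epsilon_\sigma\Big)^{p-1} h_\# z_\tau = 0.
\]
On the other hand, the nonconstant tuples in $(E_\tau)^p$ fall into cyclic orbits of size $p$. The tuples in one orbit have the same coefficient in $c$ and the same image under $\alpha'$, so they cancel. The constant tuples give
\[
\alpha'_\# c = \sum_\sigma \epsilon_\sigma^p\, h\sigma = h_\# z.
\]
Since $\alpha \simeq \alpha'$, the cycle $h_\# z$ bounds in $U$.
\end{proof}

\section{A tower of finite complexes} \label{sec-tower}
We now construct the spheres to which Proposition~\ref{prop-cyclic} will be applied. Consider the Lie groups
\[
G = S^3 \times S^1 \times S^1 \quad \text{and} \quad H = S^3 \times S^1,
\]
with identity elements $e$, and for $k \geqslant 0$ the homomorphisms
\[
q_k: G \to H, \qquad q_k(x,z_1,z_2) = (x,z_1z_2^k).
\]
Let $A = G \vee S^2$ and $B = H \vee S^2$, the wedge points being $e$. Extend $q_k$ to a map $A \to B$ by the identity of $S^2$, and let $r: A \to G$ be the retraction which collapses $S^2$. The homotopy fibre of $r$ is
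\[
F = \{(x,\beta) \mid x \in A,\ \beta: [0,1] \to G,\ \beta(0) = r(x),\ \beta(1) = e\}.
\]
The projection $F \to A$ is a fibration. The preimage $F'$ of $G$ is the contractible space of paths ending at $e$, and the preimage of $S^2$ is $S^2 \times \Omega G$. We multiply paths pointwise, so that $\Omega G$ acts on the pair $(F,F')$ on the right. Its Pontryagin ring is
\[
R = H_*(\Omega G;\Z) = \Z[s_1^{\pm 1},s_2^{\pm 1},t],
\]
where $s_1,s_2$ have degree $0$ and correspond to the two circles.

The space $F$ is obtained from $F'$ by attaching $S^2 \times \Omega G$ along $\{e\} \times \Omega G$. By excision, $x \mapsto [S^2] \times x$ identifies $R$ with $H_*(F,F';\Z)$, and under this identification the action of $\Omega G$ is multiplication in $R$. In this way a map from a sphere to $F$, or a map $(D^N,\partial D^N) \to (F,F')$, has a \emph{class} in $R$.

The same construction for $B$ gives a pair $(F_B,F_B')$, with homology $\Z[s^{\pm 1},t]$. The map $q_k$ induces a map $(F,F') \to (F_B,F_B')$, again written $q_k$. On homology it is the ring homomorphism
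\begin{equation} \label{eq-specialize}
s_1 \mapsto s, \qquad s_2 \mapsto s^k, \qquad t \mapsto t.
\end{equation}
For $j \geqslant 0$ put
\[
g_j = 2^{j+1} \quad \text{and} \quad c_j = (s_1^{-j}s_2 - 1)\,t^{g_j - 1} \in R.
\]

\begin{lemma} \label{lem-w}
For each $j \geqslant 0$ there is a map $\widetilde w_j: S^{2g_j} \to F$ of class $c_j$, sending the base point to $(e,\mathrm{const})$, such that $q_j\widetilde w_j$ is null-homotopic relative to the base point.
\end{lemma}

\begin{proof}
We have $F \simeq F/F' = S^2 \wedge (\Omega G)_+$. So $F$ is simply connected, and so is $F_B$. The subspace $S^2 \wedge (\Omega S^3)_+$ is homotopy equivalent to $\bigvee_{i \geqslant 0} S^{2i+2}$, by (iii). Hence there is a map $v: S^{2g_j} \to F$ of class $t^{g_j - 1}$.

The loop $u(\theta) = (1,\exp(-2\pi \mathrm{i} j\theta),\exp(2\pi \mathrm{i}\theta))$ in $G$ represents $s_1^{-j}s_2$, and $q_ju$ is the constant loop. Let $\widetilde w_j$ represent $[v \cdot u] - [v] \in \pi_{2g_j}(F)$. Its class is $c_j$. Since $q_j(v \cdot u) = q_jv$, its image in $\pi_{2g_j}(F_B)$ is zero.
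\end{proof}

Let $w_j: S^{2g_j} \to A$ be the projection of $\widetilde w_j$. Write $g = g_j$, and identify $S^{2g}$ with the $g$-fold smash power of $S^2$. Define $\varphi_j: A^g \to A$ by
\begin{equation} \label{eq-phi}
\varphi_j(x_1,\dots,x_g) =
\begin{cases}
r(x_1) \cdots r(x_g) & \text{if some } x_i \in G, \\
w_j(x_1 \wedge \dots \wedge x_g) & \text{if all } x_i \in S^2.
\end{cases}
\end{equation}
The two cases describe closed sets, and both formulas give $e$ on their intersection. This map is covered by $\widetilde\varphi_j: F^g \to F$, which sends $((x_1,\beta_1),\dots,(x_g,\beta_g))$ to
\[
\big(r(x_1) \cdots r(x_g),\ \beta_1 \cdots \beta_g\big) \quad \text{or to} \quad \widetilde w_j(x_1 \wedge \dots \wedge x_g) \cdot (\beta_1 \cdots \beta_g)
\]
in the two respective cases.

Put $n_0 = 1$ and $n_{j+1} = g_jn_j$. Our tower consists of the finite complexes $M_j = A^{n_j}$ and the maps
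\[
\Phi_j = \varphi_j \times \dots \times \varphi_j: M_{j+1} \to M_j.
\]
Let $M_j' \subseteq M_j$ be the subcomplex of points having at least one coordinate in $G$. Then $\Phi_j(M_{j+1}') \subseteq M_j'$, and $(M_0,M_0') = (A,G)$.

\begin{definition}
A map $f: T \to M_j$ is \emph{$k$-negligible} if, for each of its coordinates $f^i: T \to A$, the map $q_kf^i: T \to B$ is homotopic to a map with values in $H$.
\end{definition}

This property is preserved by homotopies and by precomposition with any map. Null-homotopic maps have it, since $B$ is path connected.

\begin{lemma} \label{lem-cover}
Let $T$ be a metrizable space.
\begin{enumerate}[(a)]
\item For every map $f: T \to M_{k+1}$, the map $\Phi_kf$ is $k$-negligible.
\item Let $f: T \to M_{j+1}$, and suppose that $T$ is covered by at most $g_j$ open sets on each of which $f$ is $k$-negligible. Then $\Phi_jf$ is $k$-negligible.
\end{enumerate}
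\end{lemma}

\begin{proof}
For (a), insert a based null-homotopy of $q_kw_k$ in the second line of \eqref{eq-phi}. This deforms $q_k\varphi_k$ to a map with values in $H$.

For (b), write $g = g_j$ and let $U_1,\dots,U_g$ be the cover, allowing empty sets. Define $\overline\varphi: B^g \to B$ as in \eqref{eq-phi}, with $H$ and $q_kw_j$ in place of $G$ and $w_j$. Since $q_k$ is a homomorphism on $G$, we have $q_k\varphi_j = \overline\varphi \circ (q_k)^g$.

Consider one coordinate $\varphi_j(f^1,\dots,f^g)$ of $\Phi_jf$. For each $i$, choose a homotopy on $U_i$ from $q_kf^i$ to a map into $H$. Choose also functions $\theta_i: T \to [0,1]$, with closed support in $U_i$, such that at every point some $\theta_i$ equals $1$. Running the $i$-th homotopy at $x \in U_i$ until time $\theta_i(x)$ deforms $q_kf^i$, on all of $T$, to a map $h^i$ which has values in $H$ wherever $\theta_i = 1$. Then $q_k\varphi_j(f^1,\dots,f^g)$ is homotopic to $\overline\varphi(h^1,\dots,h^g)$, which has values in $H$.
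\end{proof}

For $k \geqslant 1$, let $\Psi_k = \Phi_0 \cdots \Phi_{k-1}: M_k \to A$, and form the pullbacks
\[
E_k = M_k \times_A F \quad \text{and} \quad E_k' = M_k' \times_A F
\]
along $\Psi_k$. The maps $\Phi_k$ induce maps of pairs $(E_{k+1},E_{k+1}') \to (E_k,E_k')$, and these commute with the projections to $(F,F')$.

\begin{lemma} \label{lem-finite}
Each $E_k'$ has the homotopy type of a finite complex.
\end{lemma}

\begin{proof}
The space $E_k'$ is the homotopy fibre of $r\Psi_k: M_k' \to G$. The path coordinate of $\widetilde w_j$ is a based null-homotopy of $rw_j$. So $r\varphi_j$ is homotopic to $x \mapsto r(x_1) \cdots r(x_{g_j})$. By induction, $r\Psi_k$ is homotopic to $\chi(x) = r(x_1) \cdots r(x_{n_k})$, and it suffices to consider the homotopy fibre of $\chi: M_k' \to G$.

For a nonempty set $I$ of indices, let $M_I$ be the subcomplex on which $x_i \in G$ for all $i \in I$. Fix $i \in I$. Replacing the coordinate $x_i$ by $\chi(x)$ is a homeomorphism $M_I \cong G \times Q$, where $Q$ is a finite product of copies of $G$ and $A$, and it turns $\chi$ into the first projection. So the homotopy fibre of $\chi|M_I$ is homotopy equivalent to the finite complex $Q$.

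Now $M_k'$ is the union of the $M_I$, and $M_I \cap M_J = M_{I \cup J}$. By (ii), the homotopy fibre over a union of two subcomplexes is the homotopy pushout of the homotopy fibres over the two subcomplexes and over their intersection. Homotopy pushouts preserve finite homotopy type. The result follows by induction on the number of sets $M_I$ in a union.
\end{proof}

Let $D_k$ be the disc $(D^2)^{n_k}$. Its boundary $S_k$ is a sphere of dimension $2n_k - 1$.

\begin{lemma} \label{lem-class}
For each $k \geqslant 1$ there is a map $\Delta_k: (D_k,S_k) \to (E_k,E_k')$ such that the composite
\[
(D_k,S_k) \longrightarrow (E_k,E_k') \longrightarrow (F,F') \xrightarrow{\ q_k\ } (F_B,F_B')
\]
is nonzero on homology with coefficients in any field.
\end{lemma}

\begin{proof}
Let $g = g_j$. The map $\widetilde\varphi_j$ is a map of pairs $(F,F')^g \to (F,F')$. On $((S^2,e) \times \Omega G)^g$ it applies $\widetilde w_j$ to the sphere coordinates, multiplies the loops, and lets the product act. Hence it sends the cross product of $x_1,\dots,x_g \in R$ to $\pm c_jx_1 \cdots x_g$. Consequently, if $h: (D^N,\partial D^N) \to (F,F')$ has class $x$, then $\widetilde\varphi_j \circ (h \times \dots \times h)$ has class $\pm c_jx^g$.

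Let $\kappa: (D^2,\partial D^2) \to (S^2,e)$ be the quotient map, and let $h_k = (\kappa,\mathrm{const})$, a map into $(F,F')$ of class $\pm 1$. For $j = k-1,\dots,0$ put
\[
h_j = \widetilde\varphi_j \circ (h_{j+1} \times \dots \times h_{j+1}).
\]
Then $h_0: (D_k,S_k) \to (F,F')$ covers $\Psi_k \circ \kappa^{n_k}$, and its class is $\pm\prod_{j<k} c_j^{n_j}$. Put $\Delta_k = (\kappa^{n_k},h_0)$. By \eqref{eq-specialize}, the class of $q_kh_0$ is
\[
\pm \prod_{j<k} \big((s^{k-j} - 1)\,t^{g_j - 1}\big)^{n_j},
\]
which is nonzero in $\F[s^{\pm 1},t]$ for every field $\F$.
\end{proof}

Thus $q_k$ detects the first $k$ maps of the tower, while by Lemma~\ref{lem-cover}(a) it kills the next one. The following proposition contains everything that we will need about the limit.

\begin{proposition} \label{prop-Y}
There are a compact metrizable space $Y$ containing the spheres $S_k$ for $k \geqslant 1$, a finite complex $P$, and maps $\nu: Y \to P$, $\iota: P \to M_1$ and $f_j: Y \to M_j$ for $j \geqslant 1$, with the following properties.
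\begin{enumerate}[(a)]
\item $f_1 = \iota\nu$, and $\Phi_jf_{j+1} \simeq f_j$ for all $j \geqslant 1$.
\item Let $K \supseteq Y$ be a compact metrizable space and let $\overline\nu: K \to P$ extend $\nu$. If $\iota\overline\nu$ is $k$-negligible, then the fundamental class of $S_k$ is nonzero in $H_*(K;\F)$ for every field $\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-finite}, choose finite complexes $P_k$ and homotopy equivalences $i_k: P_k \to E_k'$. Choose maps $P_{k+1} \to P_k$ and $S_k \to P_k$ which correspond, up to homotopy, to $E_{k+1}' \to E_k'$ and to $\Delta_k|S_k$. Put
\[
Y_k = P_k \sqcup S_1 \sqcup \dots \sqcup S_{k-1}.
\]
The chosen maps, together with the identities of $S_1,\dots,S_{k-1}$, define a map $Y_{k+1} \to Y_k$. Let $Y$ be the inverse limit. It is compact and metrizable, and it contains each $S_k$ as the set of threads which eventually lie in $S_k$.

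Let $P = P_1 = Y_1$, let $\nu$ be the projection, and let $\iota$ be $i_1$ followed by the projection to $M_1$. Let $f_j$ be the projection to $Y_j$, followed by the map which is $P_j \to E_j' \to M_j$ on $P_j$ and is constant on the spheres. The homotopy in (a) can be checked on each summand of $Y_{j+1}$. On $P_{j+1}$ it holds by construction. On each sphere both maps are null-homotopic; for $S_j$ this is because $\Delta_j|S_j$ extends over $D_j$. Since $M_j$ is path connected, (a) follows.

For (b), let $T = K \cup_{S_k} D_k$, which is compact and metrizable. Let $\Delta$ be the composite of $\Delta_k$ with $(E_k,E_k') \to (E_1,E_1')$. The map $i_1\overline\nu: K \to E_1'$ restricts on $S_k$ to a map which is homotopic in $E_1'$ to $\Delta|S_k$. By homotopy extension for the pair $(D_k,S_k)$, it extends to a map
\[
\widetilde f: (T,K) \to (E_1,E_1')
\]
whose restriction to $(D_k,S_k)$ is homotopic to $\Delta$ as a map of pairs. Let $f: T \to M_1$ and $h: T \to F$ be the two components of $\widetilde f$, so that $h$ covers $\Phi_0f$.

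The complement in $T$ of the centre of $D_k$ deformation retracts onto $K$, where $f = \iota\overline\nu$. So $f$ is $k$-negligible on this open set. It is also $k$-negligible on the interior of $D_k$, which is contractible. Since $g_0 = 2$, Lemma~\ref{lem-cover}(b) shows that $q_k\Phi_0f$ is homotopic to a map into $H$. Lifting this homotopy along $F_B \to B$, we find that $q_kh$ is homotopic to a map into $F_B'$. Hence the composite
\[
H_{2n_k}(T;\F) \longrightarrow H_{2n_k}(T,K;\F) \xrightarrow{\ (q_kh)_*\ } H_{2n_k}(F_B,F_B';\F)
\]
is zero. The middle group is generated by the class of $D_k$, and by Lemma~\ref{lem-class} the second arrow is nonzero on that class. So the class of $D_k$ does not come from $H_{2n_k}(T;\F)$. By exactness its boundary, the fundamental class of $S_k$, is nonzero in $H_*(K;\F)$.
\end{proof}

\section{A mixer without a mean} \label{sec-main}
It remains to embed the space $Y$ of Proposition~\ref{prop-Y} in a compact equiconnected space, in such a way that part (b) of that proposition applies to a neighbourhood of $Y$.

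Regard $Y$ as a subset of the Hilbert cube $C$, a compact convex subset of $\ell^2$. By (i), extend $\nu$ and each $f_j$ to neighbourhoods of $Y$ in $C$, keeping $f_1 = \iota\nu$. Then choose radii $\rho_1 \geqslant \rho_2 \geqslant \dots > 0$ so small that, on
\[
N_j = \{c \in C \mid \dist(c,Y) < \rho_j\},
\]
the maps $\nu, f_1,\dots,f_{j+1}$ are defined and $\Phi_jf_{j+1} \simeq f_j$.

For a path $\gamma: [0,1] \to \ell^2$ and a nondegenerate interval $I = [u,v] \subseteq [0,1]$, call
\[
a_I(\gamma) = \frac{\gamma(v) - \gamma(u)}{v - u}
\]
the \emph{slope} of $\gamma$ on $I$. Let $\Gamma$ be the set of paths with $\gamma(0) = 0$ all of whose slopes lie in $C$, with the uniform metric. It is compact by the Arzel\`a--Ascoli theorem. Let $\Pi_n \subseteq \Gamma$ be the set of piecewise affine paths with at most $n$ pieces, each piece having its slope in $Y$. We identify $y \in Y$ with the path $\theta \mapsto \theta y$, so that $Y = \Pi_1$.

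Call $[0,1]$ the interval of \emph{level} $1$. Divide each interval of level $j$ into $2^j$ equal intervals of level $j+1$, called its \emph{children}. Let $l_j$ be the length of an interval of level $j$, and choose $\varepsilon_j > 0$ with
\begin{equation} \label{eq-eps}
2 \cdot 3^j\varepsilon_j < \rho_jl_{j+1}.
\end{equation}
The set
\[
K = \{\gamma \in \Gamma \mid \dist(\gamma,\Pi_{2^{j-1}}) \leqslant 3^j\varepsilon_j \text{ for all } j \geqslant 1\}
\]
is compact and contains $Y$.

\begin{lemma} \label{lem-K}
For every $k \geqslant 1$ and every field $\F$, the fundamental class of $S_k$ is nonzero in $H_*(K;\F)$.
\end{lemma}

\begin{proof}
For an interval $I$ of level $j$, let $O_I$ be the set of those $\gamma \in K$ for which there is a single $y \in Y$ with
\[
\|a_J(\gamma) - y\| < \rho_j \quad \text{for all children } J \text{ of } I.
\]
This set is open in $K$. The slope on $I$ is the average of the slopes on its children, and balls are convex. So $a_I$ and each $a_J$ map $O_I$ into $N_j$, and the straight-line homotopy shows that
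\begin{equation} \label{eq-slopes}
a_I \simeq a_J \quad \text{as maps } O_I \to N_j.
\end{equation}

Let $\gamma \in K$. By \eqref{eq-eps}, for each $j$ there is a $\pi_j \in \Pi_{2^{j-1}}$ at distance less than $\rho_jl_{j+1}/2$ from $\gamma$. If $\pi_j$ has no break point in the interior of an interval $I$ of level $j$, then its slope on $I$ witnesses $\gamma \in O_I$. The path $\pi_1$ has no break points at all. The path $\pi_{j+1}$ has at most $2^j - 1$, while an interval of level $j$ has $2^j$ children. Therefore
\begin{equation} \label{eq-covers}
K = O_{[0,1]}, \qquad K = \bigcup_{J \text{ a child of } I} O_J \quad \text{for every } I.
\end{equation}

Fix $k$. We show, by downward induction on $j = k,\dots,1$, that $f_ja_I$ is $k$-negligible on $O_I$ for every interval $I$ of level $j$. Note that on $O_I$ we have
\[
f_ja_I \simeq \Phi_jf_{j+1}a_I.
\]
For $j = k$ the claim follows from Lemma~\ref{lem-cover}(a). Let $j < k$. By \eqref{eq-covers}, the set $O_I$ is covered by the $2^j \leqslant g_j$ open sets $O_I \cap O_J$, where $J$ is a child of $I$. On such a set, $f_{j+1}a_I \simeq f_{j+1}a_J$ by \eqref{eq-slopes}, and the latter map is $k$-negligible by the inductive hypothesis. Lemma~\ref{lem-cover}(b) completes the step.

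The map $\overline\nu = \nu a_{[0,1]}: K \to P$ extends $\nu|Y$, and the case $j = 1$ says that $\iota\overline\nu$ is $k$-negligible. Now apply Proposition~\ref{prop-Y}(b).
\end{proof}

For $\gamma,\gamma' \in \Gamma$ and $s \in [0,1]$, let $\lambda(\gamma,\gamma',s)$ be the path
\[
\theta \longmapsto
\begin{cases}
\gamma'(\theta) & \theta \leqslant s, \\
\gamma'(s) + \gamma(\theta) - \gamma(s) & \theta \geqslant s.
\end{cases}
\]
It belongs to $\Gamma$ because $C$ is convex, and $\lambda$ makes $\Gamma$ equiconnected. Moving each of $\gamma$ and $\gamma'$ by at most $\varepsilon$ moves $\lambda(\gamma,\gamma',s)$ by at most $3\varepsilon$. Moreover, if $\gamma,\gamma' \in \Pi_n$ then $\lambda(\gamma,\gamma',s) \in \Pi_{2n}$. For $j \geqslant 1$ define
\[
b_j(\gamma) = \min_{i = 0,1,2,\dots} \ \max\Big\{\,i,\ \log_3 \frac{\dist(\gamma,\Pi_{2^i})}{\varepsilon_j}\Big\},
\]
where $\log_3 0 = -\infty$. Since $\Gamma$ is bounded, the minimum may be taken over a fixed finite set of values of $i$. So $b_j$ is continuous, and it vanishes on $Y$.

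If $b_j(\gamma), b_j(\gamma') \leqslant b$, then both paths are within $3^b\varepsilon_j$ of $\Pi_{2^i}$ for some integer $i \leqslant b$. Hence $\lambda(\gamma,\gamma',s)$ is within $3^{b+1}\varepsilon_j$ of $\Pi_{2^{i+1}}$, and we obtain
\begin{equation} \label{eq-budget}
b_j(\lambda(\gamma,\gamma',s)) \leqslant \max\{b_j(\gamma),b_j(\gamma')\} + 1.
\end{equation}
Our space is
\[
X = \{(\gamma,\tau) \in \Gamma \times [0,1] \mid \tau = 1, \text{ or } b_j(\gamma) \leqslant j\tau \text{ for all } j \geqslant 1\}.
\]

\begin{lemma} \label{lem-X}
The space $X$ is compact, metrizable and equiconnected.
\end{lemma}

\begin{proof}
It is a closed subset of $\Gamma \times [0,1]$. Put
\[
\omega_j(\gamma,\gamma') = \max_{s \in [0,1]} b_j(\lambda(\gamma,\gamma',s)) - \max\{b_j(\gamma),b_j(\gamma')\}.
\]
This function is continuous and nonnegative, it vanishes on the diagonal, and it is at most $1$ by \eqref{eq-budget}. Since $\omega_j/j \to 0$ uniformly, the function $\omega = \sup_j \omega_j/j$ is continuous, and it too vanishes on the diagonal.

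Given points $(\gamma,\tau)$ and $(\gamma',\tau')$ of $X$, put
\[
\tau^* = \min\big\{1,\ \max\{\tau,\tau'\} + \omega(\gamma,\gamma')\big\}.
\]
Join them in three stages of equal duration. First move linearly from $(\gamma,\tau)$ to $(\gamma,\tau^*)$. Then follow $(\lambda(\gamma,\gamma',s),\tau^*)$. Finally move linearly from $(\gamma',\tau^*)$ to $(\gamma',\tau')$.

The first and last stages stay in $X$, because $\tau^* \geqslant \tau,\tau'$. So does the second: this is clear if $\tau^* = 1$, and otherwise
\[
b_j(\lambda(\gamma,\gamma',s)) \leqslant j\max\{\tau,\tau'\} + j\,\omega(\gamma,\gamma') = j\tau^*.
\]
The resulting path depends continuously on its end points, and is constant when they coincide.
\end{proof}

The three parts of the argument can now be put together.

\begin{theorem} \label{thm-main}
There is a compact metrizable space $X$ with the following properties.
\begin{enumerate}[(a)]
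\item $X$ is equiconnected, and hence contractible and locally contractible.
\item $X$ has a mixer, and for every $L > 1$ there is a compatible metric for which this mixer is $L$-Lipschitz in each variable.
\item $X$ has no cyclic mean of any arity $n \geqslant 2$. In particular, it has no mean.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem-X}, and (b) follows by Lemma~\ref{lem-mixer}.

For (c), identify $Y$ with $Y \times \{0\} \subseteq X$, and let $U$ be the open subset of $X$ on which $\tau < 1$. If $(\gamma,\tau) \in U$, then $b_j(\gamma) < j$ for every $j$. So $\gamma$ is within $3^j\varepsilon_j$ of $\Pi_{2^i}$ for some $i \leqslant j-1$, which shows that $\gamma \in K$. The first projection is therefore a map $U \to K$ which is the identity on $Y$. By Lemma~\ref{lem-K}, the fundamental class of each $S_k \subseteq Y$ is nonzero in $H_*(U;\F)$, for every field $\F$.

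If $X$ had a cyclic mean, then it would have one of prime arity $p$. Since the dimension of $S_k$ tends to infinity, Proposition~\ref{prop-cyclic} would make the class of $S_k$ vanish in $H_*(U;\F_p)$ for all large $k$. This is a contradiction.
\end{proof}

\begin{corollary}
There is a compact metric space which has a Lipschitz mixer and has no Lipschitz mean. This remains so if the metric used for the mean is replaced by any other compatible metric.
\end{corollary}

\begin{corollary}
No mixer on $X$ is symmetric in two of its arguments. The space $X$ is not a retract of a convex subset of a topological vector space, of a topological semilattice, or of a topological median algebra. In particular, it is not an absolute retract.
\end{corollary}

\begin{proof}
Fixing the remaining argument of a mixer which is symmetric in two arguments gives a mean. Each of the spaces listed has a mean, namely $(x+y)/2$, or $x \wedge y$, or the median of $x$, $y$ and a fixed point. Means pass to retracts.
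\end{proof}

\section{Concluding remarks}
The example is necessarily infinite-dimensional. By Theorem~\ref{thm-MV}, a finite-dimensional metrizable continuum with a mixer is an absolute retract, and so it has symmetric means of all arities. Our argument therefore does not decide whether such a continuum can have a Lipschitz mixer while all of its means fail to be Lipschitz.

The proof of Theorem~\ref{thm-main} shows more than the absence of means: the compact set $Y$ has infinite-dimensional image in the total homology of its open neighbourhood $U$, over every field. In \cite{Cau10} it is stated that metrizable locally equiconnected spaces are \emph{algebraic} absolute neighbourhood retracts. As we understand that notion, it forces such images to be finite-dimensional, so that $X$ conflicts with this statement. We have not traced the discrepancy in Cauty's argument, and nothing above depends on this remark. We make no claim about the fixed point theorems of \cite{Cau10}.

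Finally, our space is contractible by construction. We do not know whether every metrizable continuum with a mixer is contractible.

\end{document}
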